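\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
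\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\qquad$\blacksquare$\medskip}

\begin{document}

\title{Reduction by Stages for Complex Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The affine Lie-Poisson reduction of Gay-Balmaz and Ratiu identifies the reduced spaces of the material phase space of a complex fluid with affine coadjoint orbits, by an argument valid for finite dimensional groups. This paper determines for which groups of complex fluid dynamics the identification is generically true. If the domain and the order parameter group have dimension at least two, we prove it, as a symplectic diffeomorphism of Fr\'echet manifolds, for an open dense set of advected fields and all momenta. The generic orbits are computed; for $SO(3)$ each of them is the whole canonical cotangent bundle. For a fluid carrying a density and a connection, generic validity fails exactly when the order parameter group is one dimensional and the domain has dimension at least three.
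\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

An ideal \textit{complex fluid} on a manifold $\cD$, with order parameter group $\cO$, carries a density $\rho$ and a connection $\gamma$ which evolve by
\begin{equation}\label{advection}
\left\{
\begin{array}{l}
\vspace{0.2cm}\displaystyle\frac{\partial\rho}{\partial t}+\dv(\rho\uu)=0,\\
\displaystyle\frac{\partial\gamma}{\partial t}+\ii_\uu B+\dd^\gamma\bar\nu=0,\qquad \bar\nu:=\nu+\gamma(\uu).
\end{array}\right.
\end{equation}
Here $\uu$ is the velocity, $\nu$ is the rate of the internal motion, and $B$ is the curvature of $\gamma$. Together with the momentum equations, this system is Hamiltonian for a Lie-Poisson bracket with a cocycle, see \cite{HoKu1988} and \cite{Ho2002}.

In \cite{GBRa2008,GBRa2009} this structure is derived from the canonical one on $T^*G$, where $G$ is the automorphism group of $\cD\times\cO$, by \textit{affine Lie-Poisson reduction}. The result (Theorem 5.3 in \cite{GBRa2009} and its proof) has a dynamical and a geometric part. The first says that for each initial value $a$ of the advected fields, the passage $\Pi_a$ from material to spatial variables takes Hamilton's equations to the affine Lie-Poisson equations. The second, from which the first is deduced there, says that $\Pi_a$ identifies each symplectic reduced space of $T^*G$ by the isotropy group $G_a$ with an affine coadjoint orbit. It extends the theorem of \cite{MaRaWe1984} and is obtained from the reduction by stages of \cite{MaMiOrPeRa2007}.

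The geometric part relies on the fact that the range of an adjoint map is the annihilator of the kernel. This is automatic in finite dimensions. For a fluid it is a solvability statement for a system of partial differential equations which is in general not elliptic, so the application to fluids has been formal. Later work extends the formalism to advected quantities in a manifold (\cite{GBTr2010}) and applies it to liquid crystals (\cite{GBRaTr2013}). Rigorous symplectic reduction in Fr\'echet spaces is developed in \cite{DiRu2024}, under normal form hypotheses that are verified by ellipticity or tame regularity. To our knowledge, the geometric part has not been decided for complex fluids.

We prove it here and describe the resulting orbits. The notation is explained at the end of this introduction. We write $n=\dim\cD$ and $d=\dim\cO$, we denote by $Z$ the center of $\cO$ and by $\fz$ its Lie algebra, and $\cM$ is the space of all smooth pairs $(\rho,\gamma)$ with $\rho>0$.

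\begin{theorem}\label{main}
Suppose that $n\geq2$ and $d\geq2$. There is an open dense set $\mathcal U\subset\cM$ for which the following hold:
\begin{enumerate}
\item[\bf(i)] Let $a$ consist of $(\rho,\gamma)\in\mathcal U$ and of arbitrary additional advected fields. For every $\mu\in\fg^*$, the reduced space $M_{\mu,a}$ is a weakly symplectic Fr\'echet manifold, and $\Pi_a$ induces a symplectic diffeomorphism of $M_{\mu,a}$ onto the affine coadjoint orbit $\Orb(\mu,a)$.
\item[\bf(ii)] For $a=(\rho,\gamma)\in\mathcal U$ we have
\[
\Orb(\mu,a)=\left\{(\mu',\theta_g(a))\mid g\in G,\ \mu'\in\fg^*,\ \mu'|_\fz=\mu|_\fz\right\}.
\]
\item[\bf(iii)] For $a$ in a residual subset of $\mathcal U$ we have $G_a=Z$. If $Z$ is trivial, then for these $a$ the map $\Pi_a:T^*G\to\Orb(\mu,a)$ is a symplectic diffeomorphism.
\end{enumerate}
\end{theorem}

The group $\cO$ need not be compact or semisimple. One would like to remove the genericity and the restriction on the dimensions. The next theorem shows that the first is impossible and gives the exact range for the second.

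\begin{theorem}\label{range}
Let $n\geq1$, $d\geq0$, and let $\cS$ be the set of $a\in\cM$ such that $\Pi_a$ induces a bijection $M_{\mu,a}\to\Orb(\mu,a)$ for every $\mu\in\fg^*$.
\begin{enumerate}
\item[\bf(i)] $\cS$ contains an open dense subset of $\cM$ if and only if $d\neq1$ or $n\leq2$.
\item[\bf(ii)] Let $d=1$ and $n\geq3$. If $n=3$ or $n$ is even, then $\cS$ is meager. If $n\geq5$ is odd, then $\cS$ is meager in a nonempty open subset of $\cM$.
\item[\bf(iii)] If $n\geq2$ and $d\geq2$, then $\cS\neq\cM$.
\end{enumerate}
\end{theorem}

For $d=1$ and odd $n\geq5$ we do not know whether $\cS$ is meager in all of $\cM$.

Theorem \ref{main} is in the spirit of the theorem of \cite{Gr1986}, \S2.3.8, that generic underdetermined differential operators are surjective. That theorem does not apply, since our operators belong to a special family. Instead, we construct from the curvature enough vector fields to treat $G_a$ like the automorphism group of a parallelism, as in \cite{Ko1972}.

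\head{Organization of the paper.} In \S\ref{second} we isolate the linear condition behind reduction by stages. In \S\ref{nondeg} we prove the reduction theorem under a pointwise nondegeneracy hypothesis. In \S\ref{generic} we show that this hypothesis is generic and deduce Theorem \ref{main}. One dimensional order parameter groups are the subject of \S\ref{abelian}, which completes the proof of Theorem \ref{range}. The standard models are discussed in \S\ref{applications}.

\head{Notations for complex fluids.} The manifold $\cD$ is compact, connected, without boundary, and oriented by a volume form $\vol$. The Lie group $\cO$ is connected, with Lie algebra $\fo$. Diffeomorphisms preserve the orientation, all fields are smooth, and spaces of fields carry the $C^\infty$ topology. The Fr\'echet Lie group
\[
G=\operatorname{Diff}(\cD)\,\circledS\,\mathcal F(\cD,\cO)
\]
acts on the principal bundle $\pi:P=\cD\times\cO\to\cD$ by $(\eta,\chi)(x,\mathsf h)=(\eta(x),\chi(x)\mathsf h)$. It contains $Z$ as a central subgroup of constant maps. Its right affine action on the advected fields is
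\[
\theta_{(\eta,\chi)}(\rho,\gamma)=\left(J\eta\,(\rho\circ\eta),\ \Ad_{\chi^{-1}}\eta^*\gamma+\chi^{-1}T\chi\right).
\]
By \textit{additional advected fields} we mean finitely many tensor fields with values in finite dimensional representations of $\cO$, with the natural linear action of $G$. The space of all advected fields $a$ is $V^*$, and we always assume that $\rho>0$. Duals and cotangent spaces consist of smooth fields, paired by integration. Thus $\mu=(\mathbf m,\kappa)\in\Omega^1(\cD)\times\mathcal F(\cD,\fo^*)$, and $\mu|_\fz=\int_\cD\kappa|_\fz\,\vol$ is the \textit{total central charge}.

Let $D_a:\fg\to V^*$ be the infinitesimal action at $a$ and let $D_a^*:V\to\fg^*$ be its formal adjoint. These are first order differential operators. In the notation of \cite{GBRa2009}, $D_a\xi=a\xi+\dd c(\xi)$ and $D_a^*v=\dd c^T(v)-v\diamond a$. For $a=(\rho,\gamma)$ we have
\begin{equation}\label{D}
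D_a(\uu,\nu)=\left(\dv(\rho\uu),\ \ii_\uu B+\dd^\gamma\bar\nu\right).
\end{equation}
We put $\fg_a:=\ker D_a$ and denote by $\fg_a^\circ\subset\fg^*$ its annihilator.

\head{Affine coadjoint orbits and reduced spaces.} The group $S=G\,\circledS\,V$ acts on $\mathfrak s^*=\fg^*\times V^*$ on the right by
\[
(\mu,a)\cdot(g,v)=\left(\Ad^*_g\mu-D^*_{\theta_g(a)}v,\ \theta_g(a)\right).
\]
The orbit through $(\mu,a)$ is $\Orb(\mu,a)$. The generator of $(\xi,v)$ is $(\ad^*_\xi\mu-D_a^*v,D_a\xi)$, and the value of the $S$-invariant orbit symplectic form on the generators of $(\xi_1,v_1)$ and $(\xi_2,v_2)$ is
\begin{equation}\label{KKS}
\langle\mu,[\xi_1,\xi_2]\rangle+\langle D_a\xi_1,v_2\rangle-\langle D_a\xi_2,v_1\rangle .
\end{equation}
The manifold structure of an orbit is that of a homogeneous space, that is, the unique one for which the orbit map $S\to\Orb(\mu,a)$ is smooth and has smooth local sections. Its existence is part of Theorem \ref{main}.

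We identify $T^*G$ with $G\times\fg^*$ by left translations. An element $k\in G_a$ acts by $(g,\lambda)\mapsto(gk,\Ad_k^*\lambda)$, with momentum map $\mathbf J_a(g,\lambda)=\lambda|_{\fg_a}$. If $\Gamma\subset G_a$ is the isotropy group of $\mu|_{\fg_a}$, the reduced space and the reduction map are
\[
M_{\mu,a}=\left(G\times(\mu+\fg_a^\circ)\right)/\Gamma,\qquad
\Pi_a(g,\lambda)=\left(\Ad^*_{g^{-1}}\lambda,\ \theta_{g^{-1}}(a)\right).
\]

\section{The Second Reduced Space}\label{second}

The following criterion is the form that the stages hypothesis of \cite{MaMiOrPeRa2007} takes in our situation. It is valid for any affine representation of a Lie group, and its condition \textbf{(ii)} always holds in finite dimensions.

\begin{proposition}\label{criterion}
The map $\Pi_a$ induces an injection $M_{\mu,a}\to\mathfrak s^*$ whose image is a union of orbits containing $\Orb(\mu,a)$. The following are equivalent:
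\begin{enumerate}
\item[\bf(i)] The image equals $\Orb(\mu,a)$ for every $\mu\in\fg^*$.
\item[\bf(ii)] $\ran D_a^*=\fg_a^\circ$.
\end{enumerate}
\end{proposition}

\pf The fibers of $\Pi_a$ are the $G_a$-orbits. Two points of $G\times(\mu+\fg_a^\circ)$ on the same $G_a$-orbit differ by an element of $\Gamma$, which gives the injectivity. Every element of $S$ is uniquely of the form $(e,v)(g^{-1},0)$, and
\begin{equation}\label{orbitmap}
(\mu,a)\cdot(e,v)(g^{-1},0)=\Pi_a(g,\mu-D_a^*v).
\end{equation}
Hence $\Orb(\mu,a)=\Pi_a(G\times(\mu+\ran D_a^*))$. Since $\ran D_a^*\subset\fg_a^\circ$, this proves the first assertion and shows that \textbf{(ii)} implies \textbf{(i)}. Conversely, take $\mu=0$ and $\lambda\in\fg_a^\circ$. By \textbf{(i)}, $(\lambda,a)=(0,a)\cdot(g,v)$ for some $(g,v)$. Then $\theta_g(a)=a$ and $\lambda=-D_a^*v$.\done

\begin{corollary}\label{flat}
If $B=0$, then $(\rho,\gamma)\in\cS$. In particular, $\cS=\cM$ if $n=1$ or $d=0$.
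\end{corollary}

\pf In the variables $(\uu,\bar\nu)$, the operator \eqref{D} is the direct sum of $\uu\mapsto\dv(\rho\uu)$, which has surjective symbol, and $\dd^\gamma$, which has injective symbol. Elliptic theory gives condition \textbf{(ii)} for both summands.\done

\section{Reduction at Nondegenerate Fields}\label{nondeg}

\noindent\textbf{Natural tensors.} A \textit{natural tensor} is a rule $T$ which assigns to each $a$ a tensor field $T(a)$ on $P$ and has the following properties.
\begin{itemize}
\item $T(a)(p)$ is a smooth function of $p$ and of a jet of fixed order of $a$ at $\pi(p)$.
\item $T(\theta_g(a))=g^*T(a)$ for all $g\in G$.
\item The translates $R_{\mathsf h}^*T$ by the principal action of $\cO$ span a finite dimensional space of rules.
\end{itemize}
These translates are again natural. So are tensor products, contractions, exterior derivatives, and Lie brackets of natural tensors.

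The basic examples are the infinitesimal generators of the principal action, the form $\varrho:=\rho\,\vol$ pulled back to $P$, and the components of
\[
\cA=\Ad_{\mathsf h^{-1}}\gamma+\mathsf h^{-1}\dd\mathsf h,\qquad \cB=\Ad_{\mathsf h^{-1}}B.
\]
For a function $F$ on $P$, let $\dd^hF$ be the horizontal part of $\dd F$. For a horizontal $(n-1)$-form $\alpha$, let $\alpha^\sharp$ be the horizontal vector field with $\ii_{\alpha^\sharp}\varrho=\alpha$. Both operations preserve naturality.

\begin{definition}
The field $a$ is \textbf{nondegenerate at} $x\in\cD$ if the values of the natural vector fields $X(a)$ span $T_{(x,e)}P$. It is \textbf{nondegenerate} if this holds at every $x$.
\end{definition}

If $a$ is nondegenerate, finitely many natural vector fields span $TP$ along the compact set $\cD\times\{e\}$. Hence nondegeneracy is an open condition. Taking a basis of the span of their translates, we obtain natural vector fields $X_1,\dots,X_N$ whose values at $a$ span $TP$ everywhere. Note also that nondegeneracy is not lost when additional advected fields are adjoined.

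\begin{lemma}\label{inverse}
If $a$ is nondegenerate, there is a continuous linear map $R:\fg_a^\circ\to V$ with $D_a^*R=\operatorname{id}$. On the set of nondegenerate fields, $\dim\fg_a$ is finite and upper semicontinuous.
\end{lemma}

\pf Let $\xi_P$ be the vector field on $P$ generated by $\xi\in\fg$, and define the first order operator
\[
E\xi:=\left([\xi_P,X_i(a)]\big|_{\cD\times\{e\}}\right)_{i=1,\dots,N}.
\]
Its principal symbol at $\zeta\in T_x^*\cD$ is $\xi\mapsto(-\zeta(T\pi X_i)\,\xi)_i$. It is injective for $\zeta\neq0$, because the vectors $T\pi X_i$ span $T_x\cD$. Differentiating the identity $X_i(\theta_{\exp t\xi}(a))=(\exp t\xi)^*X_i(a)$ at $t=0$, we get
\[
E=QD_a,
\]
where the linear differential operator $Q$ is the linearization of $(X_i)_i$ at $a$, restricted to $\cD\times\{e\}$. Identify all bundles with their duals by fiber metrics. Then
\[
\Delta:=E^*E+D_a^*D_a=D_a^*(Q^*E+D_a)
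\]
is a self-adjoint elliptic operator of order two with kernel $\fg_a$. If $\mathsf G$ is its Green operator, we take $R:=(Q^*E+D_a)\mathsf G$. The same $X_i$ serve for all fields near $a$, and $\Delta$ depends continuously on $a$. This gives the last assertion.\done

\begin{lemma}\label{bundle}
If $a$ is nondegenerate, then $G_a$ is a finite dimensional Lie group with Lie algebra $\fg_a$. For each closed subgroup $\Gamma\subset G_a$, the quotient $G/\Gamma$ is a Fr\'echet manifold and $G\to G/\Gamma$ is a smooth principal bundle.
\end{lemma}

\pf The tensor $\sum_iX_i(a)\otimes X_i(a)$ is the inverse of a $G_a$-invariant Riemannian metric on $P$. By the Myers-Steenrod theorem (see \cite{Ko1972}), the isometry group of a connected Riemannian manifold is a Lie group acting smoothly and properly. The isometries which commute with the principal action and preserve $a$ form a closed subgroup, and this subgroup is $G_a$. Its Lie algebra is $\fg_a$, since $\exp t\xi\in G_a$ for all $t$ if and only if $D_a\xi=0$. An element of $G_a$ which fixes $p$ also fixes the vectors $X_i(a)(p)$, so it is the identity. Thus $\Gamma$ acts freely and properly on $P$, and $P\to P/\Gamma$ is a principal bundle.

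Fix $p_0\in P$ and put $\operatorname{ev}(g):=g^{-1}(p_0)$. This map has surjective differential and satisfies $\operatorname{ev}(gk)=k^{-1}\operatorname{ev}(g)$. Let $\Sigma\subset P$ be the image of a local section of $P\to P/\Gamma$. The implicit function theorem is valid for maps with finite dimensional target (\cite{Gl2006}), so $\operatorname{ev}^{-1}(\Sigma)$ is a submanifold of $G$ of finite codimension. Multiplication is a diffeomorphism of $\operatorname{ev}^{-1}(\Sigma)\times\Gamma$ onto the open set $\operatorname{ev}^{-1}(\Gamma\Sigma)$, since the second factor is recovered smoothly from $\operatorname{ev}(g)$. These maps are the required local trivializations.\done

\begin{theorem}\label{reduction}
Let $a$ be nondegenerate. For every $\mu\in\fg^*$, the space $M_{\mu,a}$ is a weakly symplectic Fr\'echet manifold and $\Pi_a$ induces a symplectic diffeomorphism $M_{\mu,a}\to\Orb(\mu,a)$.
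\end{theorem}

\pf By Lemma \ref{bundle}, $M_{\mu,a}$ is a smooth affine bundle over $G/\Gamma$. By Lemma \ref{inverse} and Proposition \ref{criterion}, $\Pi_a$ maps it bijectively onto the orbit. In view of \eqref{orbitmap}, the orbit map becomes $(g,v)\mapsto[g,\mu-D_a^*v]$. It is smooth, and local sections are obtained from those of $G\to G/\Gamma$ and the map $(g,\lambda)\mapsto(g,R(\mu-\lambda))$. Hence the bijection is a diffeomorphism.

Left translations preserve the canonical form, and $\Pi_a$ intertwines them with the action of $G\subset S$. It is therefore enough to compare the forms at a point $(e,\lambda)$. There we have
\begin{align*}
\Omega_{\rm can}((\xi_1,\lambda_1),(\xi_2,\lambda_2))&=\langle\lambda,[\xi_1,\xi_2]\rangle+\langle\lambda_2,\xi_1\rangle-\langle\lambda_1,\xi_2\rangle,\\
T\Pi_a(\xi_i,\lambda_i)&=(\lambda_i-\ad^*_{\xi_i}\lambda,\,-D_a\xi_i).
\end{align*}
A vector tangent to $G\times(\mu+\fg_a^\circ)$ has $\lambda_i=D_a^*v_i$, so its image is minus the generator of $(\xi_i,v_i)$. The first line then coincides with \eqref{KKS} at $(\lambda,a)$. Such a vector $(\xi_1,\lambda_1)$ is in the kernel of the restricted form if and only if $D_a\xi_1=0$ and $\lambda_1=\ad^*_{\xi_1}\lambda$, that is, if and only if it is tangent to the $\Gamma$-orbit. So the restricted form descends to a closed and weakly nondegenerate form on $M_{\mu,a}$, which corresponds to \eqref{KKS}.\done

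\section{Generic Advected Fields}\label{generic}

Theorem \ref{reduction} requires nondegeneracy at \textit{every} point, including the points where the curvature drops rank. We shall therefore show that degenerate jets have codimension greater than $n$.

\head{Some facts about transversality.} We say that a subset of a finite dimensional manifold $M$ has \textit{codimension at least $c$} if it is covered by countably many images of smooth maps from manifolds of dimension at most $\dim M-c$. This property is preserved by countable unions and by preimages under submersions. We use the jet and multijet transversality theorems (\cite{GoGu1973}, Chapter II) in the following form. If a set of jets has codimension greater than $n$, then the fields whose jets avoid it are residual. If a set of pairs of jets has codimension greater than $2n$, then the fields whose jets at pairs of distinct points avoid it are residual. The usual proof, by Sard's theorem for finite dimensional families of local perturbations, applies to images of smooth maps as well as to submanifolds.

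\medskip

We begin with linear algebra. The subspace $W$ below is familiar from the theory of compatible Poisson brackets, see \cite{Bo1991}.

\begin{lemma}\label{pencil}
Let $B_1,B_2$ be two-forms on $\R^n$, and let $r$ be the minimal corank of $B_t:=t_1B_1+t_2B_2$, $t\in\R^2\setminus\{0\}$. Let $W$ be the sum of the kernels of the $B_t$ of corank $r$, and put $k:=\dim W$.
\begin{enumerate}
\item[\bf(i)] There is a subspace $W'\supset W$ with $B_t(W,W')=0$ for all $t$, and $j:=\dim W'/W$ satisfies $2k+j=n+r$.
\item[\bf(ii)] For given $r$ and $k$, the quadruples $(W,W',B_1,B_2)$ with these dimensions, $W\subset W'$, and $B_i(W,W')=0$ form a manifold of dimension $2\binom n2-k(r-1)-jr$.
\end{enumerate}
In particular, the pairs $(B_1,B_2)$ with $r\geq3$ have codimension greater than $n$.
\end{lemma}

\pf \textbf{(i)} View $B_t$ as a map to the dual space. Let $t,t'\neq0$. The kernel of $B_s$ depends continuously on $s$ on the open dense set where the corank is $r$. Hence $W$ is spanned by such kernels with $s$ proportional neither to $t$ nor to $t'$. On each of them, $B_{t'}$ is a nonzero multiple of $B_t$. Thus $B_t(W)$ does not depend on $t\neq0$, and its dimension is $k-r$. Let $W'$ be its annihilator. It has dimension $n-k+r$ and contains $\ker B_t$ for every $t\neq0$, so it contains $W$.

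\textbf{(ii)} The flags $W\subset W'$ form a manifold of dimension $kj+(k+j)(k-r)$. Each of the two forms is subject to $\binom k2+kj$ independent linear conditions. The formula follows. Finally, if $r\geq3$, then $k(r-1)+jr\geq2k+j>n$.\done

\begin{theorem}\label{dense}
The nondegenerate fields are open and dense in each of the following cases:
\begin{enumerate}
\item[\bf(i)] $n\geq2$, $d\geq2$, and $a=(\rho,\gamma)$.
\item[\bf(ii)] $n=3$, $d=1$, and $a=(\rho,\gamma,s)$, where $s$ is an advected function.
\end{enumerate}
\end{theorem}

\pf Openness was noted in \S\ref{nondeg}. We show that $a$ is nondegenerate at $x$ whenever its jet at $x$, of a large fixed order, lies outside a set of codimension greater than $n$. In charts in which $\vol$ is the standard form, our constructions commute with translations, so we may count codimensions among the jets at $x=0$. Put $p_0=(0,e)$. The vertical space is always spanned by natural vector fields, so we only need to span $T_0\cD$ by their projections. We shall use that the $2n$-tuples of vectors which do not span $\R^n$ have codimension $n+1$.

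\textbf{(i)} Choose independent $\ell_1,\ell_2\in\fo^*$. Write $\cB_\ell:=\langle\ell,\cB\rangle$, $\cB_i:=\cB_{\ell_i}$, and $B_i:=\langle\ell_i,B(0)\rangle$. Choose $\mathsf y\in\fo$ with $\ell_1(\mathsf y)=0$ and $\ell_2(\mathsf y)=1$. A \textit{variation of order $k$} is the substitution $\gamma\mapsto\gamma+\beta\mathsf y$, where the coefficients of the one-form $\beta$ are homogeneous polynomials of degree $k+1$. It changes $\cA$ by $O(|x|^{k+1})$ and $\cB$ by $\dd\beta\,\Ad_{\mathsf h^{-1}}\mathsf y+O(|x|^{k+1})$. Therefore, at $p_0$,
\begin{equation}\label{variation}
\begin{array}{c}
\text{the $k$-jets of $\cA$ and $\cB_1$ and the $(k-1)$-jet of $\cB$ do not change,}\\
\text{and the $k$-jet of $\cB_2$ changes by $\dd\beta$.}
\end{array}
\end{equation}
There are similar variations with the indices $1$ and $2$ exchanged. Those of order zero show that $(B_1,B_2)$ is a submersion on the jet space. By Lemma \ref{pencil} we may discard the jets with $r\geq3$. Replacing $\ell_1,\ell_2$ by two independent rational combinations, of which there are countably many, we may assume that $B_1$ and $B_2$ both have corank $r$.

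\textit{Odd dimension $n=2m+1$.} Here $r=1$. Define natural vector fields
\[
X:=(\cB_1^m)^\sharp,\qquad Y_0:=(\cB_2^m)^\sharp,\qquad Y_k:=[X,Y_{k-1}].
\]
Since $B_1^m\neq0$, a linear change of coordinates gives $T\pi X(p_0)=\partial_1$. By \eqref{variation}, a variation of order $k\geq1$ does not change the $k$-jet of $X$ or the values $Y_i(p_0)$ for $i<k$. It changes $T\pi Y_k(p_0)$ by the vector that corresponds, through $\varrho(0)$, to
\[
m\,(\partial_1^k\dd\beta)\wedge B_2^{m-1}.
\]
For $\beta=x_1^kx_i\,\dd x_j$ with $i\neq1$ we have $\partial_1^k\dd\beta=k!\,\dd x_i\wedge\dd x_j$, so $\partial_1^k\dd\beta$ is an arbitrary constant two-form. Since $B_2$ has rank $2m$, multiplication by $B_2^{m-1}$ maps two-forms onto $(n-1)$-forms, as one sees in a Darboux basis. The change of $T\pi Y_k(p_0)$ is thus arbitrary. It follows that $(T\pi Y_1(p_0),\dots,T\pi Y_{2n}(p_0))$ is a submersion on the jets under consideration, and these vectors span $T_0\cD$ outside codimension $n+1$.

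\textit{Even dimension $n=2m$.} Here $r\in\{0,2\}$, so $B_i^{m-1}\neq0$. Define
\[
f_i:=\cB_i^m/\varrho,\qquad X_{\ell,i}:=\left(\dd^hf_i\wedge\cB_\ell^{m-1}\right)^\sharp,
\]
where $\ell$ is a rational combination of $\ell_1$ and $\ell_2$. By \eqref{variation}, a variation of order $k+1$, with $k\geq0$, does not change the $(k+1)$-jet of $f_1$ or the $k$-jet of $X_{\ell,1}$. It changes the $(k+1)$-jet of $f_2$ by
\[
\phi=m\,\dd\beta\wedge B_2^{m-1}/\varrho(0).
\]
This is an arbitrary homogeneous polynomial of degree $k+1$. Indeed, choose $j$ with $\dd x_j\wedge B_2^{m-1}\neq0$ and take $\beta=\psi\,\dd x_j$; then $\phi$ is the derivative of $\psi$ along a nonzero constant vector.

Taking $k=0$, and exchanging the indices, we find that
\[
\left(B_1,B_2,\dd^hf_1(p_0),\dd^hf_2(p_0)\right)
\]
is a submersion where $B_1^{m-1}$ and $B_2^{m-1}$ are nonzero. Suppose that all the vectors $X_{\ell,i}(p_0)$ vanish. By continuity, $\dd^hf_i(p_0)\wedge B_t^{m-1}=0$ for all $t$. If $r=0$, both covectors $\dd^hf_i(p_0)$ vanish, a condition of codimension $2n$. If $r=2$, both vanish on $\ker B_t$ whenever $B_t$ has corank two, hence on $W$. With $k$ and $j$ as in Lemma \ref{pencil}, this condition has codimension at least
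\[
(k+2j)+2k\geq2k+j=n+2 .
\]
We may therefore assume, exchanging the indices if necessary, that $X:=X_{\ell,1}$ does not vanish at $p_0$ for one of the countably many $\ell$. As before, we arrange that $T\pi X(p_0)=\partial_1$.

Consider the natural functions $F_k:=X^kf_2$, $k\geq0$. A variation of order $k+1$ does not change $\dd^hF_i(p_0)$ for $i<k$, and changes $\dd^hF_k(p_0)$ by the arbitrary covector $\dd(\partial_1^k\phi)$. Hence $(\dd^hF_0(p_0),\dots,\dd^hF_{2n-1}(p_0))$ is a submersion, and outside codimension $n+1$ these covectors span $T_0^*\cD$. In that case the natural vector fields
\begin{equation}\label{nambu}
\left(\dd^hF_{k_1}\wedge\dots\wedge\dd^hF_{k_{n-1}}\right)^\sharp
\end{equation}
span the horizontal space at $p_0$.

\textbf{(ii)} Put $X:=\cB^\sharp$ and $F_k:=X^ks$. If $B(0)\neq0$, the preceding paragraph applies, with $\phi$ added to $s$. The condition $B(0)=0$ has codimension three. On this set, $\zeta:=\dd s(0)$ and the traceless linear part $L$ of $T\pi X$ vary freely, and the differentials of $F_0,F_1,F_2$ are $\zeta,\zeta L,\zeta L^2$. Their determinant is a polynomial which does not vanish for $\zeta=(1,1,1)$ and $L=\operatorname{diag}(1,2,-3)$. So the fields \eqref{nambu} span the horizontal space outside codimension four.\done

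The generic isotropy group is found by a count of jets, of the kind used for Riemannian metrics in \cite{Su1985}.

\begin{proposition}\label{isotropy}
In both cases of Theorem \ref{dense}, $G_a=Z$ for a residual set of $a$.
\end{proposition}

\pf The field $a$ has $q$ components, where $q=nd+1$ or $q=5$. In both cases $q>n+d$. Put $N_k:=\binom{n+k}n$. The $k$-jet of $\theta_{(\eta,\chi)}(a)$ at $x$ is a smooth function of the $(k+1)$-jet of $(\eta,\chi)$ at $x$ and the $k$-jet of $a$ at $\eta(x)$. The pairs of $k$-jets related in this way have codimension at least $qN_k-(n+d)N_{k+1}$. This exceeds $2n$ for large $k$, because $N_{k+1}/N_k\to1$. Hence, for a residual set of $a$, every $(\eta,\chi)\in G_a$ has $\eta=\operatorname{id}$.

Fix a chart at a point $x_0$ and let $\nabla_1:=\partial_1+\ad_{\gamma_1}$. Adding polynomials in $x_1$ to $\gamma_2$, we see that the elements $\nabla_1^kB_{12}(x_0)$, $0\leq k<d$, span $\fo$ for an open dense set of $\gamma$. If $(\operatorname{id},\chi)\in G_a$, then $\Ad_{\chi(x_0)}$ fixes these elements, so $\chi(x_0)\in Z$. A gauge transformation that preserves a connection is determined by its value at one point. Therefore $\chi$ is the constant $\chi(x_0)$.\done

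\noindent\textbf{Proof of Theorem \ref{main}.} Let $\mathcal U$ be the set of nondegenerate $a\in\cM$ with $\fg_a=\fz$. Since $\fz\subset\fg_a$ for all $a\in\cM$, it is open by Lemma \ref{inverse}. It is dense by Theorem \ref{dense} and Proposition \ref{isotropy}. Part \textbf{(i)} follows from Theorem \ref{reduction}. For $a\in\mathcal U$ the orbit is $\Pi_a(G\times(\mu+\fz^\circ))$, and $\Ad_g$ fixes $\fz$ pointwise. This gives \textbf{(ii)}. Part \textbf{(iii)} follows from Proposition \ref{isotropy} and \textbf{(i)}.\done

\begin{proposition}\label{notall}
If $n\geq2$ and $d\geq2$, then $\cS\neq\cM$.
\end{proposition}

\pf Consider the Baire space of those $a\in\cM$ for which $\gamma$ vanishes to infinite order at a given point $x_0$. The proof of Theorem \ref{dense}, with perturbations supported away from $x_0$, gives such an $a$ that is nondegenerate at all other points. If $\xi\in\fg_a$, then $\xi_P$ commutes with all natural vector fields. Its zero set is thus open and closed in the connected manifold $\pi^{-1}(\cD\setminus\{x_0\})$. Hence $\dim\fg_a\leq n+d$, and $\fg_a^\circ$ has finite codimension.

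On the other hand, if $(\mathbf m,\kappa)=D_a^*(\phi,w)$, then by \eqref{D} the form $\mathbf m+\rho\,\dd\phi$ vanishes to infinite order at $x_0$, and so does $\dd(\mathbf m/\rho)$. Thus $\ran D_a^*$ has infinite codimension, and $a\notin\cS$.\done

\section{One Dimensional Order Parameter Groups}\label{abelian}

In this section $d=1$ and $a=(\rho,\gamma)$, so that $B=\dd\gamma$. We work on $\cD$, with $\varrho=\rho\,\vol$, and write the elements of $\fg$ as $(\uu,f)$, where $f=\bar\nu$. Then
\[
\fg_a=\{(\uu,f)\mid \dv(\rho\uu)=0,\ \ii_\uu B=-\dd f\},
\]
and the flow of such a $\uu$ preserves $\varrho$ and $B$. The bilinear form
\[
\langle D_a(\uu,f),(f',\rho\uu')\rangle=\int_\cD\left(\dd f(\uu')-\dd f'(\uu)+B(\uu,\uu')\right)\varrho
\]
is skew-symmetric. Thus the isomorphism $(\uu,f)\mapsto(f,\rho\uu)$ of $\fg$ with $V$ identifies $D_a^*$ with $-D_a$. By Proposition \ref{criterion}, $a\in\cS$ if and only if
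\begin{equation}\label{skew}
\ran D_a=\left\{(\tau,\alpha)\ \Big|\ \int_\cD(f\tau+\rho\,\alpha(\uu))\,\vol=0\ \text{ for all }(\uu,f)\in\fg_a\right\}.
\end{equation}

\subsection{Persistence of Symmetries}

We first show that, outside a meager set, \eqref{skew} forces symmetries to survive all perturbations.

\begin{lemma}\label{persistence}
There is an open set $\cW\subset\cM$ such that $\cS\setminus\cW$ is meager and the following holds. If $a\in\cW$, $(\uu,f)\in\fg_a$, and $\dot a\in V^*$, then for small $\ve>0$ there are $a_\ve\in\cW$ and $(\uu_\ve,f_\ve)\in\fg_{a_\ve}$ with $a_\ve=a+\ve\dot a+O(\ve^2)$ in $C^2$ and $\uu_\ve\to\uu$ in $C^1$.
\end{lemma}

\pf For $l\geq1$, let $\mathcal C_l$ be the set of $a$ such that
\[
\operatorname{dist}_{C^1}(\xi,\fg_a)\leq l\,\|D_a\xi\|_{C^l}\quad\text{for all }\xi\in\fg .
\]
If $a\in\cS$, the range of $D_a$ is closed by \eqref{skew}. The open mapping theorem then shows that $a\in\mathcal C_l$ for some $l$. Let $\cW_l$ be the interior of $\overline{\mathcal C_l}$ and let $\cW:=\bigcup_l\cW_l$. Each $\overline{\mathcal C_l}\setminus\cW_l$ is nowhere dense, so $\cS\setminus\cW$ is meager. For $a\in\cW_l$, choose $a_\ve\in\mathcal C_l\cap\cW_l$ within $\ve^2$ of $a+\ve\dot a$ in $C^{l+1}$. If $\xi\in\fg_a$, then $\|D_{a_\ve}\xi\|_{C^l}=O(\ve)$, so $\xi$ is within $O(\ve)$ of $\fg_{a_\ve}$ in $C^1$.\done

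Define the \textit{characteristic vector field} $X$ as follows. If $n=2m+1$, put $\ii_X\varrho=B^m$; then $\ii_XB=0$. If $n=2m$, put $b:=B^m/\varrho$ and $\ii_XB=\dd b$ on the set where $b\neq0$. The next lemma is a version of Poincar\'e's argument against the persistence of first integrals. For generic nonintegrability of Hamiltonian systems, see \cite{MaMe1974}.

\begin{lemma}\label{tangent}
If $a\in\cW$ and $(\uu,f)\in\fg_a$, then $\uu$ is tangent to every nonconstant closed orbit $c$ of $X$.
\end{lemma}

\pf It suffices to show that $\oint_c\dd\phi(\uu)\,dt=0$ for every function $\phi$ that is supported near $c$ and vanishes on $c$. In Lemma \ref{persistence}, the form $\ii_{\uu_\ve}B_\ve$ is exact, so its integral over $c$ is zero.

If $n$ is odd, choose a one-form $\alpha$ with $\alpha(X)=1$ on $c$ and take $\dot a=(0,\phi\alpha)$. Since $\ii_XB=0$, we obtain
\begin{equation}\label{poincare}
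0=\oint_c\ii_{\uu_\ve}B_\ve=\ve\oint_c\dd\phi(\uu_\ve)\,dt+O(\ve^2).
\end{equation}
If $n$ is even, take $\dot a=(-\rho\phi/b,0)$, so that $b_\ve=b+\ve\phi+O(\ve^2)$ in $C^1$. Since $\dd b_\ve(\uu_\ve)=0$, we have $B(\uu_\ve,X)=-\dd b(\uu_\ve)=\ve\,\dd\phi(\uu_\ve)+O(\ve^2)$, and \eqref{poincare} holds again. Divide by $\ve$ and let $\ve\to0$.\done

\subsection{Dimension Three}

We use the theorem of \cite{Ta2007} that every Reeb vector field on a closed three dimensional manifold has a closed orbit. It enters as in the work of \cite{Fo2008} on cohomology free vector fields.

\begin{proposition}\label{three}
If $n=3$, then $\cS$ is meager.
\end{proposition}

\pf \textit{Step 1: if $a\in\cW$ and $(\uu,f)\in\fg_a$, then $f$ is constant.} Otherwise $f$ attains an interval of regular values. On the corresponding level sets, $\uu$ and $X$ are tangent, commute, and are independent, since $\ii_\uu\ii_X\varrho=-\dd f$. The components of these levels are therefore tori on which both flows are linear. For $\phi$ supported in this interval, the forms $\phi(f)\,\ii_\uu\varrho$ are closed. Since $H^2(\cD)$ is finite dimensional, one of them, with $\phi\neq0$, is of the form $\dd\beta$. The pair $(\uu,f)$ is still a symmetry of $(\rho,\gamma+\ve\beta)$, whose characteristic field is $X+\ve\phi(f)\uu$. For suitable arbitrarily small $\ve$, this field has closed orbits on a torus where $\phi(f)\neq0$. This contradicts Lemma \ref{tangent}.

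\textit{Step 2: if $a\in\cW$ and $X$ has finitely many zeros, then every smooth first integral $h$ of $X$ is constant.} Otherwise there is a component $T$ of a regular level of $h$ without zeros of $X$. On a neighborhood $T\times I$ of it, with $h$ as second coordinate, we have $B=\dd h\wedge\sigma$, where $\sigma|_T$ is closed and nowhere zero. Choose a small closed one-form $\vartheta$ on $T$ such that $\sigma|_T+\vartheta$ has rational periods. Add $\phi(h)\vartheta$ to $\gamma$, where $\phi$ has compact support in $I$ and $\phi'(h)=1$ on $T$. The new field, still denoted by $a$, lies in $\cW$ and admits $h$ as a first integral, and now $T$ is filled with closed orbits. Let $c$ be one of them.

Apply Lemma \ref{persistence} to $(hX,0)\in\fg_a$ and $\dot a=(0,\beta)$. By Step 1, $\ii_{\uu_\ve}B_\ve=0$. Hence $\uu_\ve=h_\ve X_\ve$ near $T$, where $\dd h_\ve(X_\ve)=0$ and $h_\ve\to h$ in $C^1$. Write $X_\ve=X+\ve\dot X+O(\ve^2)$, with $\ii_{\dot X}\varrho=\dd\beta$. Since $\oint_c\dd h_\ve(X)\,dt=0$, we obtain in the limit
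\[
\oint_c\dd h(\dot X)\,dt=0\quad\text{for all }\beta .
\]
Take $\beta=\phi\alpha$ as in Lemma \ref{tangent}. Then $\dd h(\dot X)\varrho=\dd h\wedge\dd\phi\wedge\alpha$ on $c$, and $\phi$ can be chosen so that the integral is positive. This is a contradiction.

\textit{Step 3.} The fields $a$ for which all zeros of $X$ are nondegenerate and $\int_\cD\gamma\wedge\dd\gamma\neq0$ form an open dense set. It remains to show that no such $a$ lies in $\cS\cap\cW$. Suppose that one does, and let $(\uu,f)\in\fg_a$. By Step 1, $\uu\wedge X=0$. Near a zero of $X$ its components $X^i$ are coordinates, and the relations $\uu^iX^j=\uu^jX^i$ show that $\uu$ is a smooth multiple of $X$ there too. Thus $\uu=hX$ on $\cD$ with $h$ a first integral, which is constant by Step 2. Now \eqref{skew}, applied to $(0,\alpha)$, shows that
\begin{equation}\label{coboundary}
\int_\cD\alpha(X)\varrho=0\quad\Longrightarrow\quad\alpha(X)=\dd F(X)\ \text{ for a smooth function }F.
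\end{equation}
Near a zero or a closed orbit of $X$, the form $\alpha$ is arbitrary, since the integral can be corrected elsewhere. So $X$ has no nonconstant closed orbit, for the integral of $\alpha$ over it would have to vanish.

Suppose that $X$ has a zero, and let $\mathfrak m$ be the ideal of germs vanishing there. The germs $\alpha(X)$ fill $\mathfrak m$, so \eqref{coboundary} implies that $X$ acts surjectively on the finite dimensional space $\mathfrak m/\mathfrak m^4$. But the sum of the three eigenvalues of the linear part of $X$ is zero, and this sum is an eigenvalue of $X$ on $\mathfrak m^3/\mathfrak m^4$. Hence $X$ has no zeros.

Let $C\neq0$ be the $\varrho$-mean of $\gamma(X)=\gamma\wedge\dd\gamma/\varrho$. Choose $\alpha$ with $\alpha(X)=\gamma(X)-C$. By \eqref{coboundary}, $(\gamma-\dd F)(X)=C$. Then $\gamma-\dd F$ is a contact form with Reeb field $X/C$, which has a closed orbit by Taubes's theorem. This is a contradiction.\done

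\subsection{Higher Dimensions}

For odd $n$, let $\mathcal E\subset\cM$ be the set of fields for which $X$ has a closed orbit whose $n-1$ multipliers are distinct and of modulus one. It is open, since the return map is symplectic. It is nonempty, since $\gamma$ can be prescribed on an embedded solid torus.

\begin{proposition}\label{higher}
If $n\geq4$ is even, then $\cW$ is empty. If $n\geq5$ is odd, then $\cW\cap\mathcal E$ is empty.
\end{proposition}

\pf Let $\omega_0$ be the standard symplectic form on $\mathbb C^m\ni z$ and put $I_j=|z_j|^2/2$. We use the Birkhoff normal form (\cite{Ar1989}, Appendix 7). It says that a Hamiltonian $\sum\omega_jI_j+O(|z|^3)$ with rationally independent $\omega_j$ can be brought, for each $N$, to the form $K(I)+O(|z|^N)$ by a symplectic change of coordinates. The same is true for a Hamiltonian that is $2\pi$-periodic in time, with a periodic change, if $1,\omega_1,\dots,\omega_m$ are rationally independent. Removing a remainder $O(|z|^N)$ by a cutoff at scale $\delta$ is a perturbation of size $O(\delta^{N-k})$ in $C^k$. Each point of $\cW$ has a $C^k$-neighborhood contained in $\cW$, for some $k$. Choosing $N>k$, we can thus remove such remainders without leaving $\cW$.

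\textit{Even dimension $n=2m\geq4$.} Suppose that $a\in\cW$. We may assume that $b\not\equiv0$. Near a maximum of $|b|$, the form $B$ is symplectic, and all small changes of $b$ are realized by changes of $\rho$. We may thus assume that this extremum is nondegenerate with rationally independent frequencies, and then that $B=\omega_0$ and $b=K(I)$ near it. Fix a small $I^0$ with positive entries. Adding a small linear function to $K$, we arrange that $\nabla K(I^0)\in\mathbb Q^m\setminus\{0\}$. The torus $I=I^0$ is then filled with closed orbits of $X$. Since $m\geq2$, there is a function $f=f(I)$, supported near this torus, such that $\nabla f(I^0)$ is not parallel to $\nabla K(I^0)$. The vector field defined by $\ii_\uu B=-\dd f$ preserves $B$ and $b$, hence also $\varrho=B^m/b$. Extended by zero, it gives an element of $\fg_a$ that contradicts Lemma \ref{tangent}.

\textit{Odd dimension $n=2m+1$.} Suppose that $a\in\cW\cap\mathcal E$. By Darboux's theorem with a parameter and Floquet's theorem, there are coordinates $(z,t)$, $t\in\R/2\pi\mathbb Z$, near the closed orbit in which
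\[
B=\omega_0+\dd H\wedge\dd t,\qquad H=\sum\omega_jI_j+O(|z|^3),\qquad\varrho=\rho_1\,\omega_0^m\wedge\dd t .
\]
Small local changes of $H$ and $\rho_1$ are realized by changes of $\gamma$ and $\rho$. We may thus assume that $1,\omega_1,\dots,\omega_m$ are rationally independent, and then that $H=K(I)$. Let $Y$ span $\ker B$, with $\dd t(Y)=1$. On $c(t)z^p\bar z^q$ it acts, up to terms of higher degree in $z$, by $c\mapsto c'\pm i\langle\omega,p-q\rangle c$. This operator is invertible on periodic functions if $p\neq q$. If $p=q$, its range consists of the functions of mean zero. By induction on the degree, we find $\rho_0$ and $\psi$ with $\rho_1=\rho_0(I)+Y\psi+O(|z|^N)$. Removing the remainder, we may assume that near the orbit
\begin{equation}\label{density}
\rho_1=\rho_0(I)+Y\psi .
\end{equation}
Fix a small $I^0$ with positive entries. Add a small linear function to $K$ so that $\nabla K(I^0)\in\mathbb Q^m$, and change $\rho_1$ so that \eqref{density} still holds for the new $Y$.

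Let $f=f(I)$ be supported near the torus $I=I^0$, with $\nabla f(I^0)\neq0$. Define $w$ by $\ii_w\omega_0=-\dd f$ and $\dd t(w)=0$, and put
\[
\uu:=w-\frac{w\psi}{\rho_1}\,Y .
\]
Then $\ii_\uu B=-\dd f$. The fields $w$ and $Y$ commute and preserve $\omega_0^m\wedge\dd t$. The divergence of $\rho_1\uu$ relative to this form is therefore $w\rho_1-Yw\psi=wY\psi-Yw\psi=0$. Thus $(\uu,f)\in\fg_a$. The torus is filled with closed orbits, and $\uu$ is not tangent to them because $\ii_\uu B\neq0$. This contradicts Lemma \ref{tangent}.\done

\subsection{Dimension Two}

Let $n=2$. Since $b\varrho$ is an arbitrary two-form of integral zero, $b$ is a Morse function with distinct nonzero critical values for an open dense set of $a$. We use circulations on the Reeb graph of $b$, as in \cite{IzKhMo2016}. We also use the following result of \cite{CoVe1979}, see also \cite{MiVu2005}, \S3. If $q=xy$ or $q=x^2+y^2$, then every smooth two-form near $0\in\R^2$ can be written as $\psi(q)\,\dd x\wedge\dd y+\dd F\wedge\dd q$, with $\psi$ and $F$ smooth.

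\begin{lemma}\label{relative}
Let $b$ be a Morse function with distinct critical values. If the integral of $\alpha\in\Omega^1(\cD)$ over each component of each regular level of $b$ vanishes, then $\alpha=F\,\dd b+\dd f$ for smooth functions $F$ and $f$.
\end{lemma}

\pf Call forms of this type \textit{trivial}. They satisfy the hypothesis, and remain trivial when multiplied by functions of $b$. By a partition of unity in the variable $b$, it suffices to prove triviality near each component of each level. For a regular component one integrates $\alpha$ along the levels.

At a critical point choose coordinates in which $b=\mathrm{const}\pm q$. Apply the quoted result to $\dd\alpha$. Subtracting a trivial form, we may assume that near this point
\[
\alpha=\Psi(q)(x\,\dd y-y\,\dd x),\qquad\Psi(q)=\frac12\int_0^1\psi(sq)\,ds .
\]
At an extremum the circulation is $2\pi q\Psi(q)$, so $\alpha=0$ there. At a saddle, $\alpha=\Phi(q)\,\dd\Lambda$ with $\Phi(q)=q\Psi(q)$ and $\Lambda=\log|y/x|$. The total circulation along the nearby level $q=t>0$ is $\pm4\Phi(t)\log t$ plus a function that is smooth at $t=0$. Hence $\Phi$ vanishes to infinite order at zero. Then $\Phi(q)\Lambda$ and $\Phi'(q)\Lambda$ are smooth, and $\alpha=\dd(\Phi\Lambda)-\Phi'\Lambda\,\dd q$ is trivial near the saddle. We may thus assume that $\alpha=0$ on a small square around it.

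A neighborhood of the singular component consists of this square and two bands. Let $c_1(t),c_2(t)$ be the integrals of $\alpha$ along the level $q=t$ in the two bands. For one sign of $t$ the level consists of two circles, and $c_1=c_2=0$. For the other sign it is one circle, and $c_1+c_2=0$. On the square, let $f=c_1(q)$ in the quadrant that this circle enters after the first band, and let $f=0$ in the other three. This function is smooth, since $c_1$ vanishes to infinite order at zero. By the relations above, it extends over both bands by integration of $\alpha$ along the levels. Then $\alpha-\dd f$ is a smooth multiple of $\dd b$.\done

\begin{proposition}\label{two}
If $n=2$ and $b$ is a Morse function with distinct nonzero critical values, then $a\in\cS$.
\end{proposition}

\pf With $\sigma:=\ii_\uu\varrho$ we have $D_a(\uu,f)=(\dd\sigma/\vol,\ b\sigma+\dd f)$ and $\alpha(\uu)\varrho=\alpha\wedge\sigma$. Let $(\tau,\alpha)$ belong to the right hand side of \eqref{skew}, which always contains the left hand side. Since $(0,1)\in\fg_a$, the form $\tau\,\vol$ is exact. Subtracting an element of $\ran D_a$, we may assume that $\tau=0$.

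For an edge $\mathsf e$ of the Reeb graph of $b$, let $c_{\mathsf e}(t)$ be the integral of $\alpha$ over the corresponding circle in the level $b=t$, oriented as a boundary of the sublevel set. Let $\phi$ be supported inside the range of $b$ on $\mathsf e$, with $\int t\phi(t)\,dt=0$. On the annulus over $\mathsf e$ put $\sigma=\phi(b)\,\dd b$ and $f=-\int_{-\infty}^bt\phi(t)\,dt$. Extended by zero, this is an element of $\fg_a$, so $\int\phi\,c_{\mathsf e}\,dt=0$. Hence $c_{\mathsf e}(t)=k_{\mathsf e}t$ for a constant $k_{\mathsf e}$.

By Stokes' theorem, the incoming and outgoing limits of the $c_{\mathsf e}$ have the same sum at each vertex. Since the critical values are nonzero, $\sum k_{\mathsf e}\mathsf e$ is a cycle of the graph. It lifts to a real cycle in $\cD$, because the fibers over the graph are connected. By Poincar\'e duality there is a closed one-form $\sigma_1$ whose integral over the circles of each edge $\mathsf e$ is $k_{\mathsf e}$. Lemma \ref{relative} gives $\alpha-b\sigma_1=F\,\dd b+\dd f$, that is,
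\[
\alpha=b(\sigma_1-\dd F)+\dd(f+bF).
\]
Thus $(0,\alpha)\in\ran D_a$.\done

\noindent\textbf{Proof of Theorem \ref{range}.} Part \textbf{(ii)} follows from Lemma \ref{persistence} and Propositions \ref{three} and \ref{higher}. Since $\cM$ is a Baire space, it implies the necessity in \textbf{(i)}. The sufficiency follows from Corollary \ref{flat} if $n=1$ or $d=0$, from Proposition \ref{two} if $(n,d)=(2,1)$, and from Theorem \ref{main} if $n,d\geq2$. Part \textbf{(iii)} is Proposition \ref{notall}.\done

\section{Applications}\label{applications}

We take $n=3$ and refer to \cite{GBRa2009}, \S8, for the models. By a \textit{Casimir} we mean any function that is constant on affine coadjoint orbits, with no regularity or locality assumption.

\head{Yang-Mills magnetohydrodynamics.} Here $\cO=SU(2)$ or $SU(3)$, and the specific entropy is an additional advected field. For $(\rho,\gamma)\in\mathcal U$ we have $\fg_a=0$, so the orbit is $\fg^*\times\{\theta_g(a)\mid g\in G\}$, and it is symplectically diffeomorphic to $T^*G/G_a$. On this open dense set no Casimir depends on the momentum or on the gauge charge. In particular, there is no analogue of the cross helicity.

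\head{Spin glasses and liquid crystals with disclinations.} For the Volovik-Dotsenko spin glass and for micropolar liquid crystals, take $\cO=SO(3)$. For a residual set of initial fields $a_0$, the map $\Pi_{a_0}$ is a symplectic diffeomorphism of the whole material phase space onto one orbit. The Lagrangian motion $g(t)$ is then determined by the instantaneous fields, as the unique solution of $\theta_{g(t)}(a(t))=a_0$.

\head{Multivelocity superfluids.} Here $\cO$ is a torus with one factor for each superfluid velocity, the entropy density takes the place of $\rho$, and the components of $\kappa$ are the mass densities of the condensates. With at least two superfluid velocities, Theorem \ref{main} applies. On $\mathcal U$, Casimirs then depend on the momenta only through the total masses of the condensates. For the two-fluid model, the identification of reduced spaces with orbits holds for irrotational superfluid velocity by Corollary \ref{flat}, and fails generically by Proposition \ref{three}.

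\head{Magnetohydrodynamics.} Here $\cO=S^1$. In the barotropic case the identification fails generically: the reduced space at zero momentum contains more than one orbit. An advected entropy restores it. Indeed, by Theorem \ref{dense}(ii) and Proposition \ref{isotropy}, the proof of Theorem \ref{main} applies without change to $a=(\rho,\gamma,s)$. On an open dense set, Casimirs thus depend on the momenta only through the total charge. This agrees with the analysis of relabeling symmetries in \cite{PaMo1996}, where conservation of the cross helicity requires a barotropic flow or an entropy that is constant along the magnetic lines.

\end{document}
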